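\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}

\begin{document}

\title{\bf Integrated conditional moment tests when the number of covariates is almost the sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing checks for multiple-index regression models without sparsity require the number $p$ of covariates to be below $n^{1/3}$. We determine how large $p$ can be when the covariates are normal with an unrestricted covariance matrix. The answer depends on the fraction $\rho=1-(p+1)/n$ of residual degrees of freedom. First, we construct an integrated conditional moment test that needs no consistent estimator of the coefficients. It detects a departure of size $\delta$ and Hermite order $k$ once $n\rho^k\delta^2\to\infty$. Second, we prove a matching lower bound for all tests. Root-$n$ power is therefore available exactly when $p/n$ stays away from one. A test that is consistent against all multiple-index alternatives identified by inverse regression exists if and only if $n-p\ge n^{1-o(1)}$. Telling a probit model from a logistic one takes $n^{2/3}$ residual degrees of freedom. Third, the root-$n$ and consistency results extend to non-normal covariates with independent components, dense indices and a smooth response.
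\end{abstract}

\section{Introduction}

The integrated conditional moment (ICM) test of Bierens (1982) checks a regression model by correlating its residuals with exponential functions of the covariates. When the number $p$ of covariates is fixed, it is consistent against all alternatives and has power at distance $n^{-1/2}$ from the null (Bierens and Ploberger 1997). Tan and Zhu (2022) showed that it breaks down for large $p$. They repaired it for multiple-index models by dimension reduction, under the condition $(p\log n)^3/n\to0$. This paper asks how many covariates a model check can tolerate at all.

The null hypothesis is the parametric multiple-index model
\begin{equation}\label{null}
E(Y|X)=g(c+\beta\T X,\vartheta),
\end{equation}
where $g$ is known, $\beta$ is an unknown $p\times d$ matrix, and $c$ and $\vartheta$ have fixed dimension. Under the alternative, $E(Y|X)$ is an unknown function of a bounded number of linear combinations of $X$. We assume neither sparsity nor any knowledge of the covariance matrix of $X$, and the errors may be heteroscedastic.

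For fixed $p$, projections and dimension reduction were brought into model checking by Stute and Zhu (2002), Escanciano (2006) and Guo, Wang and Zhu (2016), among others. For divergent $p$, Tan, Guo and Zhu (2025) and Hu, Li and Xia (2026) removed the index structure from the null, but still need $p=o(n^{1/3})$. Tests for larger $p$ assume sparsity (Shah and B\"uhlmann 2018; Jankov\'a et al.\ 2020; Tan, Tang and Zhu 2026), or a linear model with normal errors of constant variance (Ramsey 1969; Shah and B\"uhlmann 2018). The tests for nonlinear models start from a consistent estimator of the coefficients. No such estimator exists when $\beta$ is dense and $p$ is proportional to $n$.

We show that the relevant quantities are the residual degrees of freedom and their fraction,
$$m=n-p-1,\qquad \rho=m/n.$$
Expand the departure from the null in Hermite polynomials of the indices, and let $k$ be the first degree at which the null model cannot match it. For normal covariates, the boundary for detecting a departure of size $\delta$ is
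\begin{equation}\label{boundary}
\delta\asymp n^{-1/2}\rho^{-k/2}.
\end{equation}
One test attains this boundary for all $k$ (Theorem \ref{th:power}), and no test improves on it (Theorems \ref{th:lower} and \ref{th:sharp}). The parametric rate thus survives for every limit of $p/n$ below one and is lost when $p/n\to1$. Fixed alternatives of order $2,3,4,\ldots$ become undetectable one after another, at
$$n-p\asymp n^{1/2},\ n^{2/3},\ n^{3/4},\ \ldots$$
The null family need not be parametric. Theorem \ref{th:univ} extends the positive results beyond normal covariates, with larger powers of $\rho$.

Several ingredients come from earlier work. In the proportional regime, a corrected fitted value behaves like the index plus normal noise (Bellec 2022), and Sawaya, Uematsu and Imaizumi (2024) deconvolved this noise to estimate a link function at a logarithmic rate. The exponential correction for normal noise goes back to Stefanski (1989). Kong and Valiant (2018) and Chen, Liu and Mukherjee (2024) estimated signal strengths and related functionals by moments without estimating $\beta$. Our lower bound uses a prior on the covariance matrix, as in Verzelen and Gassiat (2018), and moment matching, as in Lepski, Nemirovski and Spokoiny (1999). Its closest relative is the result of Fan et al.\ (2026) that learning the prior of $p$ regression coefficients takes $p^{1-o(1)}$ observations. We reduce model checking to a problem of that kind, in which the unobserved indices play the role of the coefficients. We then bound its Fisher information directly, which gives the exact exponent for each $k$.

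Section 2 estimates a transform of the regression function at the parametric rate. Section 3 constructs the test, and Section 4 gives its level and power. Section 5 contains the lower bounds and examples. Section 6 treats non-normal covariates, and Section 7 discusses what remains open. All proofs are in the Appendix.

\section{Estimation without the coefficients}

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$. Fix a function $h:\R\to\R^r$ with $|h|\le1$, and constants $\lambda,L>0$. We use the following conditions.

(A1). $X\sim N_p(\mu,\Sigma)$ with $\Sigma$ nonsingular. For some $q\ge1$ and some $p\times q$ matrix $B$ with $B\T\Sigma B=I_q$, $Y$ is independent of $X$ given $Z=B\T(X-\mu)$.

(A2). $EY^4\le L$, and the $q\times r$ matrix $b=E[Zh(Y)\T]$ satisfies $bb\T\succeq\lambda I_q$.

All of $\mu,\Sigma,B$ and $q$ are unknown, and (A2) forces $q\le r$. Condition (A2) is the usual coverage condition of inverse regression (Li 1991). Tan and Zhu (2022) assume that the cumulative slicing matrix of Zhu, Zhu and Feng (2010) has rank $q$. In that case (A2) holds for some $\lambda$ when $h$ consists of suitable scaled indicators $I(y\le y_j)$. Let $\cP$ be the class of laws of $(Z,Y)$ allowed by (A1) and (A2), and write $G(z)=E(Y|Z=z)$.

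Let $\gamma$ be the standard normal law on $\R^q$. For $f\in L^2(\gamma)$, let $\|f\|$ be its norm, $f_{[j]}$ its Hermite component of degree $j$, and $\Pi_kf=\sum_{j\le k}f_{[j]}$. Put
$$\|f\|_{(s)}^2=\sum_{j\ge0}s^j\|f_{[j]}\|^2,\qquad \widetilde f(x)=E\{f(Z)\exp(x\T Z-x\T x/2)\},\quad x\in\mathbb C^q.$$
The first is the norm of $f$ after Ornstein--Uhlenbeck smoothing. The second is the transform of Bargmann (1961), which maps the normalized Hermite polynomial of index $\alpha$ to $x^\alpha/\sqrt{\alpha!}$.

Let $\sH$ be the $n\times r$ matrix with rows $h(Y_i)\T$, and let $\bar h$ and $\hat V$ be their sample mean and covariance matrix, with divisor $n$. Let $M$ be the residual projection of the linear regression on an intercept and $X$. Define
\begin{equation}\label{W}
\hat K=\hat V-\frac{\sH\T M\sH}{m},\qquad \sW=\sqrt\rho\,(\sH-\mathbf 1\bar h\T)-\frac{M\sH}{\sqrt\rho},\qquad \hat S=\frac{\sW\T\sW}{n}.
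\end{equation}
The matrix $\hat K$ estimates $K=b\T b$. The row $W_i$ of $\sW$ is a rescaled fitted value from which the influence of $Y_i$ has been removed. We shall see that it equals $\sqrt\rho\,b\T Z_i$ plus normal noise, up to errors whose \emph{total} sum of squares is bounded. This suggests the process
$$\hat\Psi(t)=\frac1n\sum_{i=1}^nY_i\exp(t\T W_i-t\T\hat St/2),\qquad t\in\mathbb C^r.$$

Let $\varphi$ be a probability measure on $\mathbb C^r$ with $\int e^{30|t|^2}d\varphi<\infty$, and let $\|\cdot\|_\varphi$ be the norm of $L^2(\varphi)$. All $O_p$ statements are uniform. Precisely, $U=O_p(a)$ means that for each $\epsilon>0$ there are $C$ and $m_0$, depending only on $(\epsilon,r,\lambda,L,\varphi)$, such that $P(\|U\|>Ca)\le\epsilon$ whenever $m\ge m_0$. Matrices are measured in the Frobenius norm, and $\|\cdot\|_{\rm op}$ is the operator norm.

\begin{theorem}\label{th:est}
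Under (A1) and (A2),
$$\hat K-K=O_p(m^{-1/2}),\qquad \|\hat\Psi-\widetilde G(\sqrt\rho\,b\,\cdot)\|_\varphi=O_p(n^{-1/2}).$$
\end{theorem}

Theorem \ref{th:est} requires no smoothness of $G$ and no growth condition other than $m\ge m_0$. In this bound the dimension acts only through the factor $\sqrt\rho$ in the argument of $\widetilde G$.

\section{The test}

For each $q\le r$, let $\cG_q\subset L^2(\gamma)$ be a nonempty family that is invariant under orthogonal changes of the variable $z$. We test
$$H_0:\ G\in\cG_q\qquad\text{against}\qquad H_1:\ G\notin\cG_q.$$
For model (\ref{null}), $\cG_q$ consists of the square integrable functions $g(c+\Gamma z,\vartheta)$, with $\Gamma$ a $d\times q$ matrix. A bound on $(c,\Gamma,\vartheta)$ may be imposed. Semiparametric hypotheses, such as a single index with an unknown link, are also allowed.

Let $\hat q$ be the number of eigenvalues of $\hat K$ that are at least $\lambda/2$. Let $\hat b$ be the $\hat q\times r$ matrix whose rows are the corresponding unit eigenvectors, multiplied by the square roots of their eigenvalues. The test statistic is
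\begin{equation}\label{T}
T_n=n\inf_{g\in\cG_{\hat q}}\int\big|\hat\Psi(t)-\widetilde g(\sqrt\rho\,\hat bt)\big|^2\,\varphi(dt),
\end{equation}
with $T_n=0$ if $\hat q=0$. Its computation takes one least squares fit, followed, for model (\ref{null}), by a minimization in a fixed number of variables. It is invariant under affine changes of $X$, so its law depends only on $n$, $p$ and the law of $(Z,Y)$.

\subsection{The choice of $\varphi$}

We use two weights. The first, $\varphi_1$, is the uniform law on $\{\ii u:u\in\R^r,\ |u|\le1\}$. It gives the trigonometric functions of Bierens (1982). The second, $\varphi_2$, is the complex normal law with density proportional to $e^{-32|t|^2}$. It allows the power to be described for arbitrary families $\cG_q$.

\subsection{Model adaptation property}

The statistic behaves as if the structural dimension were known, although the central subspace cannot be estimated consistently when $p$ is of order $n$.

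\begin{theorem}\label{th:adapt}
Under (A1) and (A2), $\hat q=q$ with probability tending to one as $m\to\infty$. On this event there is an orthogonal matrix $O$ such that $b'=O\hat b$ satisfies $(\lambda/2)I_q\preceq b'b'^{\top}\preceq I_q$ and
\begin{equation}\label{expansion}
T_n^{1/2}=\sqrt n\inf_{g\in\cG_q}\big\|(\widetilde G-\widetilde g)(\sqrt\rho\,b'\,\cdot)\big\|_\varphi+O_p(1).
\end{equation}
\end{theorem}

\section{Properties of the test statistic}

\subsection{Behaviour under the null hypothesis}

Let $c_\alpha$ be the smallest $c$ such that $P(T_n>c)\le\alpha$ for all null laws in $\cP$. We reject when $T_n>c_\alpha$, so the level is at most $\alpha$ in finite samples. The point is that this least favourable critical value does not grow with $n$ or $p$.

\begin{theorem}\label{th:level}
There are $C$ and $m_0$, depending only on $(\alpha,r,\lambda,L,\varphi)$, such that $c_\alpha\le C$ whenever $m\ge m_0$.
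\end{theorem}

\subsection{Behaviour under the alternative hypotheses}

Consider the regression functions
$$G_n=g_0+\delta_n\Delta,\qquad g_0\in\cG_q,\quad 0<\delta_n\le1.$$
The case $\delta_n=1$ gives fixed alternatives. We say that the departure has \emph{order} $k$ if the following two conditions hold.

(B1). For some $A<\infty$, all $n$ and all $g\in\cG_q$, \ $\delta_n+\|G_n-g\|\le A\|\Pi_k(G_n-g)\|$.

(B2). $\Delta$ is orthogonal to all polynomials of degree less than $k$.

These conditions hold in the following situations.

If $\cG_q$ is compact in $L^2(\gamma)$, every fixed $G\notin\cG_q$ has a finite order. Indeed, the closed sets $\{g\in\cG_q:\Pi_j(G-g)=0\}$ decrease to the empty set. Let $k$ be the first $j$ for which the set is empty, and take $g_0$ in the preceding one.

If $\cG_q$ consists of the affine functions and $\Delta\ne0$ is orthogonal to them, the order is the lowest Hermite degree present in $\Delta$, for any $\delta_n$.

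Finally, let $\cG_q=\{g_\theta\}$ be a continuous one-to-one image of a compact subset of a Euclidean space. Suppose that $\theta\mapsto g_\theta$ has an injective derivative at $\theta_0$, where $g_0=g_{\theta_0}$, and that $\Delta$ is not in the range of this derivative. Then (B1) holds for some $k$ and all small $\delta_n$. To see this, take $k$ so large that $\Pi_k$ is injective on the span of $\Delta$ and that range. This settles $\theta$ near $\theta_0$. Then increase $k$ until $\Pi_k(g_\theta-g_0)\neq0$ on the remaining compact set.

Write $d_s(G)=\inf_{g\in\cG_q}\|G-g\|_{(s)}$.

\begin{theorem}\label{th:power}
Suppose that (A1) and (A2) hold.

(1) With the weight $\varphi_2$, for every family $\cG_q$,
\begin{equation}\label{sandwich}
\sqrt n\,d_{\lambda\rho/64}(G)-O_p(1)\le T_n^{1/2}\le\sqrt n\,d_\rho(G)+O_p(1).
\end{equation}

(2) With either weight, under (B1), there is a constant $c>0$ such that
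$$T_n^{1/2}\ge c\,(n\rho^k)^{1/2}\delta_n-O_p(1).$$
Hence the power tends to one if $m\to\infty$ and $n\rho^k\delta_n^2\to\infty$.
\end{theorem}

In particular, the test detects local alternatives at the parametric rate whenever $\limsup p/n<1$. It detects a fixed alternative of order $k\ge1$ whenever $n-p\gg n^{1-1/k}$.

\section{Limits on the number of covariates}

We now show that the smoothing in (\ref{sandwich}) is intrinsic to the problem. Let $\gamma_\sigma=N(0,\sigma^2I_q)$, and consider the following condition on a law $P$ of $(Z,Y)$.

(C). $P\ge2\kappa\,\gamma_\sigma\otimes\nu$, where $0<\kappa\le1/2$, $0<\sigma\le1$ and $\nu$ is a probability measure on $\R$.

Condition (C) holds when the conditional density of $Y$ on the support of $\nu$ is at least $e^{-A(1+|z|^2)}$ for some $A$. This covers logistic and probit models, and models with normal errors whose mean grows at most linearly.

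For a test $\mathcal T$ based on the whole sample and two laws $P_0,P_1$ of $(Z,Y)$, put
$${\rm gap}(\mathcal T)=\inf_{\mu,\Sigma,B}E_{P_1}\mathcal T-\sup_{\mu,\Sigma,B}E_{P_0}\mathcal T.$$
If $P_0$ is a null law in $\cP$, the worst-case power of a level-$\alpha$ test at $P_1$ is at most $\alpha+{\rm gap}(\mathcal T)$. For an affine invariant test, the same bound holds at every $\Sigma$.

\begin{theorem}\label{th:lower}
Let $P_0$ and $P_1$ have $Z$-marginal $\gamma$ and satisfy (C) with the same $(\kappa,\sigma,\nu)$. Suppose that $P_1-P_0$ has a density $f\in L^2(\gamma\otimes\nu)$ with respect to $\gamma\otimes\nu$. There is a constant $C$, depending only on $(q,\kappa,\sigma)$, with the following property. For every integer $m_*$ with $\max(n-p+q,\log n,8)\le m_*\le n/C$ and every test $\mathcal T$,
$${\rm gap}(\mathcal T)\le C\Big\{n\int\|f(\cdot,y)\|^2_{(Cm_*/n)}\,\nu(dy)\Big\}^{1/2}+\frac Cn.$$
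\end{theorem}

The theorem includes the case $p\ge n$. For binary responses with regression functions $g$ and $G$, take $\nu$ uniform on $\{0,1\}$. Then $f=2(2y-1)(G-g)$, and the main term is $2C\sqrt n\,\|G-g\|_{(Cm_*/n)}$. This matches (\ref{sandwich}) up to a constant factor in the smoothing level. The next theorem gives the boundary (\ref{boundary}).

\begin{theorem}\label{th:sharp}
Suppose that (B2) holds with $k\ge1$, that $\log n\le m=o(n)$, and that $n\rho^k\delta_n^2\to0$. Then $\sup_{\mathcal T}{\rm gap}(\mathcal T)\to0$ for laws $P_0$ and $P_{1n}$ with regression functions $g_0$ and $G_n$, in each of the following cases.

(1) $Y$ is binary, and $g_0,1-g_0,G_n,1-G_n$ are all at least $e^{-A(1+|z|^2)}$ for some fixed $A$.

(2) $P_0$ is any given law that satisfies (C) with $\nu$ nondegenerate and of bounded support. The function $\Delta$ is bounded with compact support, $\sup_n\delta_n$ is small enough, and $P_{1n}$ is a suitable perturbation of $P_0$.

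(3) $g_0,\Delta\in L^6(\gamma)$, and the error distributions are suitably chosen. Both laws can be taken in $\cP$, provided that $L$ is large enough and that some law with $q$ indices and $EY^4<\infty$ has $bb\T\succ\lambda I_q$.
\end{theorem}

The parametric rate is lost whenever $p/n\to1$. To see this, take $P_0$ and $\Delta$ as in case (2) with $k=1$, and apply Theorem \ref{th:lower} with $\delta_n=n^{-1/2}(m_*/n)^{-1/4}$ and the smallest admissible $m_*$. For fixed alternatives we obtain the exact range of omnibus consistency.

\begin{corollary}\label{cor}
Let each $\cG_q$ consist of continuous functions, and be either compact or the family of affine functions. Suppose that some null law is as in Theorem \ref{th:sharp}(2) and satisfies both inequalities of (A2) strictly. Let $0<\alpha<1$ and $p\ge r$. Then there are level-$\alpha$ tests whose power tends to one against each alternative in $\cP$, uniformly in $(\mu,\Sigma,B)$, if and only if $n-p\ge n^{1-o(1)}$.
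\end{corollary}

{\it Example 1.} Tan and Zhu (2022) simulate the departures $\exp(-z^2)$ and $\cos(0.6\pi z)$ from a linear model. Relative to the linear model with an intercept, both have order two. They are detected as soon as $n-p\gg\sqrt n$, and this cannot be improved uniformly over the error distribution.

{\it Example 2.} Let the null model be logistic, and let $G(z)=\Phi(az)$ with $a>0$, where $\Phi$ is the normal distribution function. Then $\widetilde G(x)=\Phi(sx)$ with $s=a/\sqrt{1+a^2}$. The logistic distribution function is $E\Phi(\cdot/R)$ for a nondegenerate $R>0$ (Andrews and Mallows 1974). The logistic curve with slope $\beta>0$ and no intercept therefore has the transform $E\Phi(s_\beta x)$, where $s_\beta=\beta/\sqrt{\beta^2+R^2}$.

Matching $G$ in degree zero forces the intercept to vanish. Degree one forces $Es_\beta=s$, which has a unique solution, and degree two then matches by symmetry. Degree three does not match, since $Es_\beta^3>(Es_\beta)^3$. The closure of the logistic family is compact, and its additional members, constants and indicators of half-lines, already fail in degree at most one. So the order is three. By Theorems \ref{th:power} and \ref{th:sharp}(1), probit can be told from logit if $n-p\gg n^{2/3}$, and cannot if $n-p\ll n^{2/3}$.

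\section{Non-normal covariates}

Normality can be replaced by the following conditions.

(D1). $X=\mu+\Lambda\xi$ with $\Lambda$ nonsingular. The coordinates of $\xi$ are independent, with mean zero, variance one and $E\exp(|\xi_j|/L)\le2$. The index vector is $Z=U\T\xi$, where $U\T U=I_q$ and each row of $U$ has length at most $Ln^{-1/2}$.

(D2). $Y=F(Z,\varepsilon)$ with $\varepsilon$ independent of $X$. The derivatives of orders one to three of $z\mapsto(F(z,\varepsilon),h\{F(z,\varepsilon)\})$ are bounded by $L$. Condition (A2) holds when $Z$ is replaced by a standard normal vector.

Here $G(z)=EF(z,\varepsilon)$, and $b$ refers to the normal vector in (D2). Condition (D1) says that the indices are dense, and it implies that $p$ is at least of order $n$. The linearity condition of inverse regression need not hold.

\begin{theorem}\label{th:univ}
There is an absolute constant $\omega$ such that, under (D1) and (D2) and as long as $\rho^{-\omega}\le n^{1/4}$, Theorem \ref{th:adapt} holds for the weight $\varphi_1$ with remainder $O_p(\rho^{-\omega})$. Consequently, the least favourable critical value over these null laws is $O(\rho^{-2\omega})$. Under (B1), the resulting test has power tending to one if $n\rho^{k+2\omega}\delta_n^2\to\infty$.
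\end{theorem}

For these designs too, the test has root-$n$ power if $\limsup p/n<1$. It is consistent against every fixed alternative of finite order if $n-p\ge n^{1-o(1)}$.

\section{Discussions}

With normal covariates and an unrestricted covariance matrix, the data reveal the regression function after Ornstein--Uhlenbeck smoothing at a level of order $1-p/n$, with an error of order $n^{-1/2}$. All the thresholds above follow from this description.

Some assumption on the law of the covariates is unavoidable in this range. Suppose that a test of the logistic model keeps its level conditionally on every design matrix. Letting the coefficients diverge shows that it rejects any strictly separable data set with probability at most $\alpha$. If $\liminf p/n>1/2$, then under (A1) the data are separable with probability tending to one. This is Cover's (1965) theorem applied to the $p-q$ irrelevant directions. Such a test has asymptotic power at most $\alpha$.

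Several questions remain. We have not derived a limiting null distribution, so the test is conservative, and we have not studied its numerical performance. The least favourable covariance matrices in Theorem \ref{th:lower} are badly conditioned, and a known bound on the condition number may allow larger $p$. The powers of $\rho$ in Theorem \ref{th:univ} are not claimed to be sharp. Finally, like the condition of Tan and Zhu (2022), (A2) excludes directions that first-order inverse regression cannot see.

\section{Appendix}

The letters $c$ and $C$ denote positive constants that may change from line to line. For $x\in\mathbb C^q$ and $Z\sim\gamma$, direct calculation gives
\begin{equation}\label{mgf}
E|e^{x\T Z-x\T x/2}|^2=e^{|x|^2},\qquad E|e^{x\T Z-x\T x/2}|^4\le e^{6|x|^2}.
\end{equation}
Hence $|\widetilde f(x)|\le\|f\|e^{|x|^2/2}$, and Cauchy's estimate gives $|\nabla\widetilde f(x)|\le C\|f\|e^{|x|^2}$. Note also that $K\preceq{\rm Var}\{h(Y)\}\preceq I_r$.

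\medskip
\textbf{Proof of Theorem \ref{th:est}.}

{\it Step 1. Representation of $\sW$.} Let $\sZ$ be the $n\times q$ matrix of indices and $\sY$ the vector of responses. Let $\mathcal V$ be the orthogonal complement of the columns of $(\mathbf 1,\sZ)$, of dimension $N=n-q-1$. Let $\sR$ be the projection of $\sH$ on $\mathcal V$.

The vectors $h(Y_i)-Eh(Y)-b\T Z_i$ are centred, uncorrelated with $Z_i$, and have bounded fourth moments. Their projection on the columns of $(\mathbf 1,\sZ)$ is therefore $O_p(1)$. It follows that
\begin{equation}\label{H}
\sH-\mathbf 1\bar h\T=\sZ b+\sR+O_p(1),\qquad \sR\T\sR/n={\rm Var}\{h(Y)\}-K+O_p(n^{-1/2}).
\end{equation}
Write $\sR=QJ$, where $J=(\sR\T\sR)^{1/2}$ and $Q$ has $r$ orthonormal columns in $\mathcal V$. Then $M\sH=MQJ$ and $\|J\|_{\rm op}^2\le n$.

The other $p-q$ standardized coordinates of $X$ are standard normal and independent of $(Z,Y)$. So, given $(\sZ,\sY)$, $M$ is a uniformly distributed projection of rank $m$ in $\mathcal V$. Put $\Xi=Q\T MQ$. For a unit vector $v$, $v\T\Xi v$ is beta distributed with mean $m/N$ and variance at most $2m/N^2$. By polarization,
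\begin{equation}\label{Xi}
\Xi-\rho I=O_p(\sqrt m/n).
\end{equation}
Since $\sH\T M\sH/m=\sR\T\sR/n+J(\Xi-\rho I)J/m$, the claim on $\hat K$ follows from (\ref{H}) and (\ref{Xi}).

Let $\mathcal V'$ be the orthogonal complement of the columns of $Q$ in $\mathcal V$. The matrix $MQ-Q\Xi$ has columns in $\mathcal V'$ and Gram matrix $\Xi-\Xi^2$. Rotations of $\mathcal V'$ preserve the conditional law of $M$ and leave $\Xi$ unchanged. Hence we may write
$$MQ=Q\Xi+Q'(\Xi-\Xi^2)^{1/2},$$
where $Q'$ is a uniform $r$-frame in $\mathcal V'$, conditionally independent of $\Xi$.

We realize $Q'$ as $\Gamma'(\Gamma'^{\top}\Gamma')^{-1/2}$. Here $\Gamma'$ is the projection on $\mathcal V'$ of an $n\times r$ standard normal matrix $\Gamma$ that is independent of $(\sZ,\sY,\Xi)$. As $\mathcal V'$ has bounded codimension, $\Gamma-\Gamma'=O_p(1)$, and the singular values of $\Gamma'$ are $\sqrt n+O_p(1)$. Thus $\sqrt nQ'=\Gamma+O_p(1)$.

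Put $D=-(\Xi-\Xi^2)^{1/2}J/\sqrt m$. By (\ref{Xi}), we may work on the event $\|\Xi\|_{\rm op}\le2\rho$, where $\|D\|_{\rm op}^2\le2$. Then
$$\rho^{-1/2}M\sH=\sqrt\rho\,\sR+\rho^{-1/2}Q(\Xi-\rho I)J-\sqrt nQ'D,$$
and the middle term is $O_p(1)$. Together with (\ref{W}) and (\ref{H}), this gives
\begin{equation}\label{couple}
W_i=W_i^*+d_i,\qquad W_i^*=\sqrt\rho\,b\T Z_i+D\T\Gamma_i,\qquad \sum_i|d_i|^2=O_p(1),
\end{equation}
where $\Gamma_i$ is the $i$th row of $\Gamma$. Moreover, $\hat S=S+O_p(n^{-1/2})$ with $S=\rho K+D\T D\preceq3I$.

{\it Step 2. Removal of the errors $d_i$.} Let $\Psi^*$ be defined as $\hat\Psi$, with $(W_i^*,S)$ in place of $(W_i,\hat S)$. We may assume that $\sum_i|d_i|^2\le C$ and $\|\hat S-S\|\le Cn^{-1/2}\le1$. Put $F_i=\exp\{(|Z_i|^2+|\Gamma_i|^2)/16\}$. Then $\exp(|t||W_i^*|)\le F_ie^{12|t|^2}$. Differentiating along the segment between $(W_i,\hat S)$ and $(W_i^*,S)$ gives
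$$|\hat\Psi(t)-\Psi^*(t)|\le\frac{Ce^{15|t|^2}}{n}\sum_i|Y_i|F_i(|d_i|+n^{-1/2}).$$
Since $EY_i^2F_i^2\le(L\,EF_i^4)^{1/2}\le C$, the Cauchy--Schwarz inequality yields $\|\hat\Psi-\Psi^*\|_\varphi=O_p(n^{-1/2})$.

{\it Step 3. Averaging.} With $x=\sqrt\rho\,bt$,
$$\Psi^*(t)=\frac1n\sum_iY_ie^{x\T Z_i-x\T x/2}\cdot e^{(Dt)\T\Gamma_i-(Dt)\T(Dt)/2}.$$
Given $(\sZ,\sY,\Xi)$, the last factors are independent with mean one. By (\ref{mgf}), their second absolute moments are at most $e^{2|t|^2}$. The first factors are independent with mean $\widetilde G(x)$, and their second absolute moments are at most $\sqrt Le^{3|t|^2}$. On the event $\|\Xi\|_{\rm op}\le2\rho$, the mean square of $\Psi^*(t)-\widetilde G(x)$ is thus at most $Ce^{5|t|^2}/n$. Integrating over $t$ completes the proof. \hfill$\Box$

\medskip
\textbf{Proof of Theorems \ref{th:adapt} and \ref{th:level}.} Put $\eta=\|\hat K-K\|=O_p(m^{-1/2})$. The matrix $K$ has rank $q$, and its nonzero eigenvalues are at least $\lambda$. If $\eta<\lambda/4$, Weyl's inequality gives $\hat q=q$ and $\|\hat b\T\hat b-K\|\le C\eta$. Also $(\lambda/2)I\preceq\hat b\hat b\T\preceq I$, because $\hat K\preceq\hat V\preceq I$.

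Let $b^+=b\T(bb\T)^{-1}$. Then $(\hat bb^+)\T(\hat bb^+)=I+O(\eta)$, so $\hat bb^+$ is within $O(\eta)$ of an orthogonal matrix. Further, $\hat b\T\hat b(I-b^+b)=O(\eta)$, whence $\hat b(I-b^+b)=O(\eta)$. So $\|O\hat b-b\|\le C\eta$ for some orthogonal $O$.

By the bound on $\nabla\widetilde G$,
$$\|\widetilde G(\sqrt\rho\,b\,\cdot)-\widetilde G(\sqrt\rho\,b'\,\cdot)\|_\varphi\le C\sqrt\rho\,\eta=O_p(n^{-1/2}).$$
Since $\cG_q$ is orthogonally invariant, $\hat b$ can be replaced by $b'$ in (\ref{T}). Theorem \ref{th:est} and the triangle inequality now give (\ref{expansion}). Under $H_0$ the infimum in (\ref{expansion}) is zero, which proves Theorem \ref{th:level}. \hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{th:power}.} (1) If $t\sim\varphi_2$, then $x=\sqrt\rho\,b't$ is circular complex normal with covariance matrix $\rho\,b'b'^{\top}/32$. Its eigenvalues $s_1,\ldots,s_q$ lie in $[\lambda\rho/64,\rho]$. In the corresponding eigenbasis, the monomials in $x$ are orthogonal and $E|x^\alpha|^2=\alpha!\prod_js_j^{\alpha_j}$. Therefore
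$$\|f\|_{(\lambda\rho/64)}\le\|\widetilde f(\sqrt\rho\,b'\,\cdot)\|_{\varphi_2}\le\|f\|_{(\rho)}$$
for all $f\in L^2(\gamma)$. Now apply (\ref{expansion}).

(2) For $\varphi_2$, use (1) and $\|f\|_{(s)}^2\ge s^k\|\Pi_kf\|^2$. For $\varphi_1$, let $f=G_n-g$. If $u$ is uniform on the unit ball of $\R^r$, the density of $b'u$ is bounded below on a fixed ball of $\R^q$. Hence, for all small $\eta$,
$$\|\widetilde f(\sqrt\rho\,b'\,\cdot)\|_{\varphi_1}^2\ge c\,\eta^q\int_{|x|\le1}|\widetilde f(\ii\eta\sqrt\rho\,x)|^2dx.$$
The Taylor polynomial of degree $k$ of $\widetilde f$ is the transform of $\Pi_kf$. All norms on polynomials of degree at most $k$ are equivalent, so its contribution has $L^2$ norm at least $c(\eta^2\rho)^{k/2}\|\Pi_kf\|$. The remainder is at most $C(\eta^2\rho)^{(k+1)/2}\|f\|$ pointwise.

By (B1), $\|f\|\le A\|\Pi_kf\|$ and $\|\Pi_kf\|\ge\delta_n/A$. A fixed small $\eta$ therefore gives the lower bound $c\rho^{k/2}\delta_n$, uniformly in $g$. The result follows from (\ref{expansion}) and Theorem \ref{th:level}. \hfill$\Box$

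\medskip
\textbf{Proof of Theorem \ref{th:lower}.}

{\it Step 1. Reduction to $m_*$ linear measurements of the indices.} Let $X_0\sim N(0,I_{p-q})$ be independent of $(Z,Y)$. For a $(p-q)\times q$ matrix $\Theta$, put $X=(X_0,\ Z+\Theta\T X_0)$. This satisfies (A1) for every $\Theta$. Give $\Theta$ independent $N(0,\tau^2)$ entries under both laws. Then ${\rm gap}(\mathcal T)$ is at most the total variation distance between the two mixture laws of $(\sY,\mathsf X_0,\sZ+\mathsf X_0\Theta)$, where $\mathsf X_0$ is the matrix of the $n$ copies of $X_0$.

Write $\sZ=\mathsf X_0\Theta'+\sZ_\perp$, with $\sZ_\perp$ orthogonal to the columns of $\mathsf X_0$. The data are a function of $(\sY,\mathsf X_0,\sZ_\perp,\Theta+\Theta')$. As $\tau\to\infty$, the total variation distance between this and $(\sY,\mathsf X_0,\sZ_\perp,\Theta)$ tends to zero, by dominated convergence. It thus suffices to compare the two laws of $(\sY,\mathsf X_0,\sZ_\perp)$.

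Let $\sA$ be an independent $m_*\times n$ standard normal matrix, with columns $a_i$. The column space of $\mathsf X_0$ has the same law as the kernel of the first $\max(n-p+q,0)$ rows of $\sA$. Given that the two spaces coincide, $\sZ_\perp$ is a function of $(\sA,\sA\sZ)$. Hence $(\sY,\mathsf X_0,\sZ_\perp)$ can be simulated from $(\sY,\sA,\sA\sZ)$, and we compare the two laws of the latter.

{\it Step 2. Extraction of normal noise.} We use the splitting device of Nummelin (1978). Write
$$P_j=\kappa\,\gamma_\sigma\otimes\nu+(1-\kappa)\bar P_j,\qquad\text{so that}\quad \bar P_j\ge\kappa\,\gamma_\sigma\otimes\nu.$$
Reveal the set $I$ of observations drawn from the first component. Its law is the same for $j=0,1$. Let $\sA_I$ consist of the columns of $\sA$ in $I$.

The smallest singular value of an $m_*\times l$ standard normal matrix with $l\ge m_*$ is below $\sqrt l-\sqrt{m_*}-u$ with probability at most $e^{-u^2/2}$ (Davidson and Szarek 2001). Also $P(|a_i|^2>9m_*)\le e^{-2m_*}\le n^{-2}$. So, if $m_*\le\kappa n/32$, the event
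$$|I|\ge\kappa n/2,\qquad \sA_I\sA_I\T\succeq(\kappa n/8)I_{m_*},\qquad\max_i|a_i|^2\le9m_*$$
fails with probability at most $C/n$. We condition on $I$, $\sA_I$ and the lengths $|a_i|$, and assume that this event holds.

The columns of $\sum_{i\in I}a_iZ_i\T$ are independent $N(0,\sigma^2\sA_I\sA_I\T)$ vectors, independent of $\sY$. Put $v^2=\sigma^2\kappa n/8$, $\zeta_i=|a_i|^2/v^2$ and $o_i=a_i/|a_i|$. By adding independent normal noise, the data can be simulated from
$$\mathcal D=\Big((Y_i,o_i)_{i\notin I},\ \ \sum_{i\notin I}\sqrt{\zeta_i}\,o_iZ_i\T+\mathsf N\Big),$$
where $\mathsf N$ is an independent $m_*\times q$ standard normal matrix. The $o_i$ are independent and uniform on the sphere. Moreover $\zeta_i\le\zeta:=72m_*/(\sigma^2\kappa n)$, and $\zeta\le1/4$ if the constant in the theorem is large enough.

{\it Step 3. Interpolation.} Let the pairs $(Z_i,Y_i)$, $i\notin I$, have the law $\bar P_t=(1-t)\bar P_0+t\bar P_1$, with $0<t<1$. Let $S_i$ be the value at $(Z_i,Y_i)$ of the bounded function $d(\bar P_1-\bar P_0)/d\bar P_t$. Since $\bar P_0$ and $\bar P_1$ have the same $Z$-marginal,
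\begin{equation}\label{score}
E(S_i|Z_i)=0.
\end{equation}
For a test $\mathcal T$ based on $\mathcal D$,
$$\frac{d}{dt}E_t\mathcal T=\sum_iE_t(\mathcal TS_i)=\sum_iE_t(\mathcal Tu_i),\qquad u_i=E_t\{S_i\mid\mathcal D,\ (Z_j)_{j\ne i}\}.$$
Given the other indices, the matrix in $\mathcal D$ reduces to $\sqrt{\zeta_i}o_iZ_i\T+\mathsf N$. Only its component along $o_i$ is informative. Hence
$$u_i=\psi_i(Y_i,w_i),\qquad w_i=\sqrt{\zeta_i}Z_i+\xi_i,\qquad \xi_i=\mathsf N\T o_i\sim\gamma,$$
where $\psi_i(Y_i,w_i)=E_t(S_i|Y_i,w_i)$, and $\xi_i$ is independent of $(Z_i,Y_i)$. Put $\mathcal I=\int\|f(\cdot,y)\|^2_{(3\zeta)}\nu(dy)$. It suffices to prove that
\begin{equation}\label{goal}
E_t\Big(\sum_iu_i\Big)^2\le Cn\,\mathcal I.
\end{equation}
Indeed, the derivative above is then at most $(Cn\mathcal I)^{1/2}$ in absolute value, and we integrate over $t$.

{\it Step 4. The diagonal terms.} Let $\phi_s$ be the $N(0,sI_q)$ density, and put $f_i(w,y)=E_\gamma\{f(Z,y)\mid\sqrt{\zeta_i}Z+\xi_i=w\}$. With respect to $dw\,\nu(dy)$, the $t$-derivative of the law of $(w_i,Y_i)$ has density $(1-\kappa)^{-1}\phi_{1+\zeta_i}f_i$. The law itself dominates the measure with density $\kappa\phi_{1+\zeta_i\sigma^2}$. Thus
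$$Eu_i^2\le C\iint f_i^2\,\frac{\phi_{1+\zeta_i}^2}{\phi_{1+\zeta_i\sigma^2}}\,dw\,d\nu\le C\int\Big(\int f_i^4\phi_{1+\zeta_i}dw\Big)^{1/2}d\nu.$$
The last step is the Cauchy--Schwarz inequality, since $\int\phi_{1+\zeta_i}^3/\phi_{1+\zeta_i\sigma^2}^2\le C$ for $\zeta_i\le1/4$.

Up to a rescaling of $w$, $f_i(\cdot,y)$ is the Ornstein--Uhlenbeck smoothing of $f(\cdot,y)$ with squared correlation $\zeta_i/(1+\zeta_i)$. Nelson's (1973) hypercontractive inequality bounds its $L^4$ norm by $\|f(\cdot,y)\|_{(3\zeta)}$. Hence $Eu_i^2\le C\mathcal I$.

{\it Step 5. The cross terms.} Given $\mathsf N$ and the $o_i$, the $u_i$ are independent. Their conditional means are $\bar u_i(\xi_i)$, where $\bar u_i(x)=E\psi_i(Y_i,\sqrt{\zeta_i}Z_i+x)$. We claim that
\begin{equation}\label{chaos}
\|(\bar u_i)_{[l]}\|^2\le Cl\zeta\,\mathcal I,\qquad l\ge0.
\end{equation}
The case $l=0$ is $ES_i=0$, and the case $l\zeta>1$ follows from Step 4. Otherwise, let $H$ be a Hermite polynomial of pure degree $l$ with $\|H\|=1$. By (\ref{score}), $E\{u_iH(w_i)\}=E\{S_iH(w_i)\}=0$. Therefore
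$$\langle\bar u_i,H\rangle^2=[E\,u_i\{H(\xi_i)-H(w_i)\}]^2\le C\mathcal I\,E\{H(\xi_i+\sqrt{\zeta_i}Z_i)-H(\xi_i)\}^2.$$
A directional derivative along $x$ lowers the Hermite degree by one and multiplies the norm by at most $\sqrt l\,|x|$. So the terms in the Taylor expansion of $H(\xi_i+x)$ are orthogonal, and
$$E\{H(\xi_i+x)-H(\xi_i)\}^2\le\sum_{j\ge1}\frac{(l|x|^2)^j}{(j!)^2}.$$
The $Z$-marginal of $\bar P_t$ is at most $2\gamma$, so $E|Z_i|^{2j}\le2(2q)^jj!$. The expectation in question is thus at most $2(e^{2ql\zeta}-1)\le Cl\zeta$. This proves (\ref{chaos}).

For $i\ne j$, given the directions, $\xi_i$ and $\xi_j$ are standard normal with cross-covariance $\varrho I_q$, where $\varrho=o_i\T o_j$. The variable $\varrho$ is symmetric, and $\varrho^2$ has the beta law with parameters $1/2$ and $(m_*-1)/2$. Mehler's formula and (\ref{chaos}) give
\begin{align*}
|Eu_iu_j|&=\Big|\sum_lE(\varrho^l)\big\langle(\bar u_i)_{[l]},(\bar u_j)_{[l]}\big\rangle\Big|\le C\zeta\mathcal I\sum_{l\ {\rm even}}l\,E\varrho^l\\
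&=2C\zeta\mathcal I\,E\frac{\varrho^2}{(1-\varrho^2)^2}=2C\zeta\mathcal I\,\frac{m_*-2}{(m_*-3)(m_*-5)}.
\end{align*}
Since $m_*\ge8$ and $\zeta\le Cm_*/n$, this is at most $C\mathcal I/n$. Summing over $i$ and $j$ proves (\ref{goal}). \hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{th:sharp}.} In each case we verify (C) and exhibit $f=\delta_nf_1$, where $f_1\in L^2(\gamma\otimes\nu)$ is fixed and each $f_1(\cdot,y)$ is orthogonal to polynomials of degree less than $k$. The integral in Theorem \ref{th:lower} is then at most $C\delta_n^2(m_*/n)^k$. We take $m_*=m+q+1$, and the result follows.

(1) Take $\nu$ uniform on $\{0,1\}$, $\sigma^2=1/(1+2A)$ and $f_1=2(2y-1)\Delta(z)$.

(2) Take $f_1=\Delta(z)(y-E_\nu y)/{\rm Var}_\nu(y)$ and $P_{1n}=P_0+\delta_nf_1\cdot(\gamma\otimes\nu)$. For small $\delta_n$, the perturbation is dominated by $\kappa\gamma_\sigma\otimes\nu$. So $P_{1n}$ is a law with regression function $G_n$, and it satisfies (C) with $\kappa/2$.

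(3) Let $P$ be a law with $q$ indices and $EY^4<\infty$, and let $\epsilon>0$ be small. Choose bounded functions $\chi_\alpha$, $|\alpha|<k$, with $E\{\chi_\alpha(Z)Z^{\alpha'}\}=I(\alpha=\alpha')$ for $|\alpha'|<k$. Suitable polynomials restricted to the unit ball will do. Define
\begin{align*}
e_0(z,y)&=\epsilon\{I(|y-\Delta(z)/\epsilon|\le1/2)-I(|y|\le1/2)\},\\
e_1(z,y)&=e_0(z,y)-\sum_{|\alpha|<k}\chi_\alpha(z)E\{Z^\alpha e_0(Z,y)\}.
\end{align*}
Then $e_1(\cdot,y)$ is orthogonal to polynomials of degree less than $k$. We have $\int e_1dy=0$ and, by (B2), $\int ye_1dy=\Delta(z)$. Also $\int|e_1|dy\le C_0\epsilon$ for all $z$, with $C_0$ free of $\epsilon$. Since $\Delta\in L^6(\gamma)$, both $E\int(1+|y|)^6e_1^2dy$ and $E\int y^4|e_1|dy$ are finite.

Let $\nu$ have density $\nu'(y)=\frac52(1+|y|)^{-6}$, and put $C_1=C_0+2$. Define
$$P_0(dy|z)=(1-C_1\epsilon)P(dy|z)+|e_1(z,y)|dy+\epsilon\,\nu(dy)+w(z)\,{\rm Dirac}_{y(z)}(dy).$$
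Here $w(z)\in[\epsilon,C_1\epsilon]$ makes the total mass one, and $y(z)$ makes the mean equal to $g_0(z)$. Then $y(\cdot)\in L^4(\gamma)$. Put $P_{1n}(dy|z)=P_0(dy|z)+\delta_ne_1(z,y)dy$.

Both are probability laws. They have the required regression functions and uniformly bounded fourth moments, and they dominate $\epsilon\,\gamma\otimes\nu$. The function $f_1=e_1/\nu'$ lies in $L^2(\gamma\otimes\nu)$. Both conditional laws are within $C\epsilon$ of $P(\cdot|z)$ in total variation, so $b$ changes by at most $C\epsilon$. If $bb\T\succ\lambda I_q$ under $P$, both laws therefore lie in $\cP$ for small $\epsilon$ and large $L$. \hfill$\Box$

\medskip
\textbf{Proof of Corollary \ref{cor}.} Every alternative has a finite order $k$. If $n-p\ge n^{1-o(1)}$, then $m\to\infty$ and $n\rho^k\to\infty$, so Theorem \ref{th:power} applies.

Otherwise $n-p\le n^{1-\epsilon}$ along a subsequence, for some $\epsilon\in(0,1)$. Choose $k>1/\epsilon$. A suitable nonzero combination $\Delta$ of indicators of finitely many disjoint cubes satisfies (B2). For small fixed $\delta$, the perturbation in case (2) above lies in $\cP$. Its regression function $g_0+\delta\Delta$ has a jump, so it is not in $\cG_q$. Theorem \ref{th:lower} with $m_*=\lceil n^{1-\epsilon}\rceil+q$ shows that the worst-case power is at most $\alpha+o(1)$ along the subsequence. \hfill$\Box$

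\medskip
\textbf{Proof of Theorem \ref{th:univ}.} By invariance we may take $X=\xi$. We use Lindeberg's method and replace the columns of the design by normal ones, one at a time. Put $\epsilon=n^{-1/2}$, and let $\lesssim$ denote inequality up to a constant times an absolute power of $1/\rho$.

{\it Step 1. Reduction to averages.} Let $v_i=(Y_i,h(Y_i))$, and let $e_i$ be the $i$th row of $M\sH$. Consider the averages $\mathcal A=n^{-1}\sum_i\mathcal F(v_i,e_i)$, where $\mathcal F(y,h,e)$ is an entry of $h$, $hh\T$ or $he\T$, or is
$$y\exp\{\ii u\T(\sqrt\rho\,h-e/\sqrt\rho)\},\qquad|u|\le1.$$
On $\{|h|\le1\}$, the first three derivatives of $\mathcal F$ are $\lesssim1+|y|+|e|$.

The first three kinds of average determine $(\bar h,\hat V,\hat K)$, and conversely. We have $\hat S=(1-\rho)\hat V+(2\rho-1)\hat K$, and the last average equals $\hat\Psi(\ii u)\exp(\ii\sqrt\rho\,u\T\bar h-u\T\hat Su/2)$. Regard the whole collection $\mathcal A$ as an element of a Hilbert space, with the $L^2$ norm in $u$. For normal covariates, Theorem \ref{th:est} gives $\mathcal A=\mathcal A^*+O_p(m^{-1/2})$ with $\mathcal A^*$ deterministic.

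We show that $\mathcal A-\mathcal A^*=O_p(\rho^{-C}\epsilon)$ under (D1) and (D2). The same identities then give Theorem \ref{th:est} for $\varphi_1$, with both errors $O_p(\rho^{-\omega}\epsilon)$. The proofs of Theorems \ref{th:adapt}, \ref{th:level} and \ref{th:power}(2) then apply with these errors.

{\it Step 2. The effect of one column.} Let $x\in\R^n$ be one column of a design in which some columns have already been replaced. Condition on the other columns and on the $\varepsilon_i$. Let $M_0$ be the residual projection without this column, and $m_1\ge m$ its rank. Let $v_i^0$ and $\sH^0$ be the values at $x=0$. Put
$$e^0=M_0\sH^0,\qquad\mathcal A^0=\frac1n\sum_i\mathcal F(v_i^0,e_i^0),\qquad w_i=1+|Y_i^0|+|e_i^0|,\qquad\Omega^2=\frac1n\sum_iw_i^2.$$
Then $E\Omega^2\le C$, because $\|e^0\|^2\le n$ and $F$ is Lipschitz in $z$.

Write $O_*(a)$ for a quantity whose conditional $L^s$ norm is $\lesssim a$, for each of the finitely many absolute values of $s$ used below. Whittle's (1960) inequalities give $a\T x=O_*(|a|)$ and $x\T Ax-{\rm tr}A=O_*(\|A\|)$.

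By (D1) and (D2),
$$v_i-v_i^0=\epsilon a_ix_i+\epsilon^2a_i'x_i^2+O(\epsilon^3|x_i|^3)$$
with bounded vectors $a_i,a_i'$. Let $\sH-\sH^0=\epsilon\sH_1+\epsilon^2\sH_2+\epsilon^3\sH_3$ be the corresponding expansion. Adding the column $x$ to the regression gives
$$M\sH=M_0\sH-M_0x\,\theta\T,\qquad\theta=\sH\T M_0x/x\T M_0x,$$
with $\theta=0$ if $M_0x=0$. Put $\theta_1=\{(e^0)\T x+\epsilon E_x(\sH_1\T M_0x)\}/m_1$. This is an affine function of $x$, and its coefficients do not depend on the law of $x$. We have
$$\theta_1=O_*(\epsilon),\qquad x\T M_0x=m_1+O_*(\sqrt n),\qquad\sH\T M_0x=m_1\theta_1+O_*(1).$$
So $\theta-\theta_1=O_*(\epsilon^2)$ on the event $x\T M_0x\ge m_1/2$. The complementary event has probability $\lesssim n^{-s}$ for any fixed $s$. On it we use $\|M_0x\theta\T\|\le\sqrt n$, so it is negligible in all the bounds below.

Split the increment $(v_i-v_i^0,\ e_i-e_i^0)$ as $\ell_i+\ell_i'$, where
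$$\ell_i=\big(\epsilon a_ix_i,\ \ \epsilon(M_0\sH_1)_i-(M_0x)_i\theta_1\big)=O_*(\epsilon).$$
The matrix $\ell'$ with rows $\ell_i'$ has three parts. The first is quadratic in $x$ and has norm $O_*(\epsilon)$. The second comes from the cubic remainders and has norm $O_*(\epsilon^2)$. The third is $-M_0x(\theta-\theta_1)\T$ and has norm $O_*(\epsilon)$. We now expand $\mathcal A-\mathcal A^0$ by Taylor's formula.

The gradients of $\mathcal F$ at the points $(v_i^0,e_i^0)$ form a matrix of norm $\lesssim\sqrt n\,\Omega$, which does not depend on $x$. Its product with $M_0x$ is therefore $O_*(\sqrt n\,\Omega)$. In the first-order term, the second and third parts of $\ell'$ thus contribute $O_*(\Omega\epsilon^3)$. What remains is a polynomial of degree at most two in $x$, of size $O_*(\Omega\epsilon^2)$. Its expectation does not depend on the law of $x$.

Since $\max_iw_i\le\sqrt n\,\Omega$, the second-order terms that involve $\ell'$ are
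$$\lesssim\frac1n\Big\{\Big(\sum_iw_i^2|\ell_i|^2\Big)^{1/2}\|\ell'\|+\sqrt n\,\Omega\|\ell'\|^2\Big\}=O_*(\Omega\epsilon^3).$$
The third-order remainder is $\lesssim n^{-1}\sum_i(w_i+|\ell_i+\ell_i'|)|\ell_i+\ell_i'|^3=O_*(\Omega\epsilon^3)$.

It remains to treat $(2n)^{-1}\sum_i\nabla^2\mathcal F(v_i^0,e_i^0)[\ell_i,\ell_i]$, which is $O_*(\Omega\epsilon^2)$. Each entry of $\ell_i$ has the form $\sum_lc_{il}x_l-(M_0x)_i\sum_lz_lx_l$. Here $|c_{il}|\lesssim\epsilon\{|M_{0,il}|+I(i=l)\}$ and $|z_l|\le\bar z_l:=|e_l^0|/m_1$, with $|\bar z|\lesssim\epsilon$. The third and fourth cumulants of the $x_l$ therefore change the expectation of this term by
$$\lesssim\frac\epsilon n\sum_{i,l}w_i\{M_{0,il}^2+I(i=l)\}\bar z_l\lesssim\Omega\epsilon^3.$$
We used that the matrix $(M_{0,il}^2)$ has row and column sums at most one, and hence operator norm at most one.

In summary, $E_x\|\mathcal A-\mathcal A^0\|^2\lesssim\Omega^2\epsilon^4$, and $E_x(\mathcal A-\mathcal A^0)$ changes by $\lesssim\Omega\epsilon^3$ when $x$ is replaced by a standard normal vector. All bounds are uniform in $u$.

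{\it Step 3. Summation.} Let $\chi$ be a smooth function of the Hilbert norm with values in $[0,1]$. Let it vanish on the unit ball and equal one outside the ball of radius two. For $R\ge1$, expand $\chi\{(\mathcal A-\mathcal A^*)/(R\epsilon)\}$ to second order around $\mathcal A^0$. By Step 2, replacing one column changes its expectation by
$$\lesssim\frac{\epsilon^3}{R\epsilon}+\frac{\epsilon^4}{R^2\epsilon^2}\le\frac{2}{Rn}.$$
There are fewer than $n$ columns. Hence $P(\|\mathcal A-\mathcal A^*\|>2R\epsilon)$ exceeds the probability of $\|\mathcal A-\mathcal A^*\|>R\epsilon$ under the normal design by $\lesssim1/R$. Taking $R$ to be a large multiple of a power of $1/\rho$ completes the proof. \hfill$\Box$

\end{document}
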